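\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{example}[thm]{Example}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Inverse Sturm-Liouville problem with entire functions\\[0.1cm] in both boundary conditions}
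\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We consider the Sturm-Liouville equation on $(0,\pi)$ with a complex-valued potential and with entire functions of the spectral parameter in both boundary conditions. The functions at the right endpoint are known and arbitrary. The potential and the functions at the left endpoint have to be found from a part of the spectrum. If the unknown functions belong to the Cartwright class of zero type, we prove that the solution is unique if and only if the Beurling-Malliavin completeness radius of the given eigenvalues is strictly greater than $2\pi$. A second necessary and sufficient condition is obtained for regular boundary conditions of any growth. In the Dirichlet case, it shows that Bondarenko's uniqueness criterion is equivalent to completeness of a cosine system. For a known left boundary condition, we prove a uniqueness theorem without any restrictions on the entire functions.

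\vspace{1cm}

\section{Introduction}

This paper is concerned with the boundary value problem $L(q,p)$ of the form
\begin{gather} \label{eqv}
-y''(x) + q(x) y(x) = \la y(x), \quad x \in (0,\pi), \\ \label{bc}
p_1(\la) y'(0) - p_2(\la) y(0) = 0, \quad f_1(\la) y'(\pi) + f_2(\la) y(\pi) = 0.
\end{gather}
The potential $q \in L_2(0,\pi)$ is complex-valued, and $p = [p_1,p_2]$ and $[f_1,f_2]$ are pairs of entire functions. We suppose that the two functions in each pair have no common zeros. A part $\La = \{\la_n\}$ of the spectrum, possibly with multiple eigenvalues, is called a subspectrum.

\begin{ip} \label{ip:main}
The functions $f_1$, $f_2$ and a class containing $p$ are known. Given a subspectrum $\La$, find $q$ and, up to a constant factor, $p$.
\end{ip}

Entire functions at $x = \pi$ appear when a known part of an interval or of a graph is replaced by a boundary condition. For this reason, Inverse Problem~\ref{ip:main} includes the Hochstadt-Lieberman problem \cite{HL78} and many other partial inverse problems (see the survey \cite{Bond23}). Entire functions at $x = 0$ describe in the same way a load that is not known.

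Bondarenko \cite{Bond20} studied the Dirichlet condition $y(0) = 0$, with the number $\om = \frac12 \int_0^\pi q(x)\,dx$ added to the data. She proved that uniqueness is equivalent to completeness of a sequence of vector-functions built from $f_1$, $f_2$ and $\La$, and that completeness of a cosine system in $L_2(0,2\pi)$ is sufficient. Bondarenko and Chitorkin \cite{BC23} passed to unknown polynomials $p_1$, $p_2$. For polynomials of known degree, a necessary and sufficient condition was found in \cite{CB25}, again in terms of vector-functions depending on $f_1$, $f_2$. That paper also covers distribution potentials, local solvability and stability, which we do not consider. For real potentials and the Dirichlet condition at $x=0$, Horv\'ath \cite{Hor05} had earlier described the determining sets of real eigenvalues by means of exponential systems. Other proofs and the connection with the Beurling-Malliavin theory are given in \cite{MP05,BBP17,MP19}, and radial operators are treated in \cite{DLL26}. We are not aware of previous uniqueness criteria for complex potentials and unknown transcendental $p_1$, $p_2$.

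We obtain three results. The first one (Theorems~\ref{thm:uniq} and~\ref{thm:nec}) settles the uniqueness question when $p_j(\rho^2)$ belong to the Cartwright class of zero type. This class contains the polynomials of all degrees and all entire functions of order less than $1/2$ in $\la$. The criterion is the inequality $R(\La) > 2\pi$ for the completeness radius. It involves neither $q$, nor $p$, nor $f_j$, it covers the critical value, and it requires no assumptions on the location or the multiplicities of the eigenvalues. Neither of the two growth restrictions defining the class can be omitted.

The second result (Theorem~\ref{thm:reg}) is a criterion for regular pairs $p$ of any growth which are known up to lower-order terms. The problem of \cite{Bond20} is its simplest case, and we find that the sufficient cosine condition of \cite{Bond20} is also necessary. The third result (Theorem~\ref{thm:known}) deals with a known pair $p$ subject to no restrictions. There our condition is only sufficient, although its constant cannot be lowered.

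The proofs of necessity construct a second problem for which a certain Wronskian is a prescribed function. For real potentials and the Dirichlet condition, this idea was used in \cite{BBP17}. The potential is found from a version of Simon's $A$-amplitude \cite{Sim99}. Without regularity, we have to divide by a function with infinitely many zeros in the upper half-plane, and at the critical radius no exponential type is left for a Beurling-Malliavin multiplier. Two lemmas on entire functions remove these obstacles.

Section~2 contains the statements, and Section~3, their proofs. In Section~4, we consider a problem of Hochstadt-Lieberman type and give examples on sharpness. The two lemmas just mentioned are proved in Appendix.

\section{Main results}

We write $\la = \rho^2$, $\rho = s + i\tau$, and identify entire functions of $\la$ with even entire functions of $\rho$. Exponential type always refers to $\rho$. The norm of $L_2(0,\pi)$ is denoted by $\|\cdot\|$. For $a = [a_1,a_2]$ and $b = [b_1,b_2]$, put
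$$
a^{\pm} := a_2 \pm i\rho a_1, \quad |a| := |a^+| + |a^-|, \quad
\langle a,b\rangle := a_1b_2 - a_2b_1 = \frac{a^+b^- - a^-b^+}{2i\rho}.
$$
For matrices, $|\cdot|$ is the corresponding operator norm.

Let $T(x) = T(x,\la)$ be the matrix that takes $[y(0),y'(0)]$ to $[y(x),y'(x)]$ for the solutions of \eqref{eqv}. It is entire in $\la$, and $\det T(x) = 1$. Put
$$
\Phi(x) = [\vv(x,\la),\vv'(x,\la)] := T(x)p, \quad \eta := \Phi(\pi), \quad \Delta := f_1\eta_2 + f_2\eta_1.
$$
Then $\Delta(\la)$ is the characteristic function of $L(q,p)$. Objects related to a second problem $L(\tilde q,\tilde p)$ with the same $f_1$, $f_2$ are marked with a tilde.

Let $\La = \{\la_n\}$, $\la_n = \rho_n^2$, be a sequence without finite limit points, and let $m_n$ be the number of occurrences of $\la_n$ in it. An entire function of $\la$ {\it vanishes on} $\La$ if it has a zero of order at least $m_n$ at each $\la_n$. We call $\La$ a {\it subspectrum} of $L(q,p)$ if $\Delta$ vanishes on $\La$. Our assumption on $f_1$, $f_2$ causes no loss of generality. If they have a greatest common divisor $f_0$, one divides by $f_0$ and deletes the zeros of $f_0$ from $\La$, counting multiplicities. This does not change the set of solutions of Inverse Problem~\ref{ip:main}.

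The {\it Cartwright class} $\mathcal C_a$ consists of the entire functions $F(\rho)$ of exponential type at most $a$ such that
\begin{equation} \label{logint}
\int_{\mathbb R} \frac{\log^+|F(s)|}{1+s^2}\,ds < \iy.
\end{equation}
Denote by $\mathcal P$ the set of pairs $p$ without common zeros such that $p_j(\rho^2) \in \mathcal C_0$, $j = 1,2$. Introduce the cosine system and its {\it completeness radius}:
\begin{gather*}
\mathcal E(\La) := \bigl\{ \partial_\la^\nu \cos(\sqrt\la\, t)_{|\la = \la_n} \colon \la_n \in \La, \ 0 \le \nu < m_n \bigr\}, \\
R(\La) := \sup\{ a > 0 \colon \mathcal E(\La) \text{ is complete in } L_2(0,a) \}, \qquad \sup\varnothing := 0.
\end{gather*}

\begin{thm} \label{thm:uniq}
Let $\La$ be a common subspectrum of $L(q,p)$ and $L(\tilde q,\tilde p)$, where $p,\tilde p \in \mathcal P$. If $R(\La) > 2\pi$, then $q = \tilde q$ in $L_2(0,\pi)$, and $\tilde p$ is a constant multiple of $p$.
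\end{thm}

The converse holds for each individual problem, and non-uniqueness occurs arbitrarily close to the given potential.

\begin{thm} \label{thm:nec}
Let $\La$ be a subspectrum of $L(q,p)$, where $p \in \mathcal P$, and let $R(\La) \le 2\pi$. Then there exist $\tilde p \in \mathcal P$ and $\tilde q \in L_2(0,\pi)$, with $\|\tilde q - q\|$ as small as desired, such that $\La$ is a subspectrum of $L(\tilde q,\tilde p)$ and $\tilde q \ne q$ in $L_2(x_0,\pi)$ for every $x_0 \in [0,\pi)$.
\end{thm}

The radius is given explicitly by the Beurling-Malliavin theorem \cite{BM67}. It is infinite if $\sum_{\rho_n \ne 0} |\im \rho_n^{-1}| = \iy$. Otherwise, consider the real sequence $X = \{\pm 1/\re\rho_n^{-1} \colon \re\rho_n \ne 0\}$. Then $R(\La)/\pi$ is the supremum of the numbers $D \ge 0$ for which there are disjoint intervals $I_k$ with
\begin{equation} \label{BM}
\#(X \cap I_k) \ge D|I_k|, \qquad \sum_k \frac{|I_k|^2}{1 + \mathrm{dist}^2(0,I_k)} = \iy.
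\end{equation}
Thus uniqueness in the class $\mathcal P$ holds exactly when this density exceeds $2$.

Next, suppose that the principal part of $p$ is known. Put $D_r := \{\rho \colon \tau \ge 0,\ |\rho| \ge r\}$ and introduce the following condition.

\medskip

\textsc{(Regular)} There exist $C, r > 0$ such that $|p^+| \le C|p^-|$ in $D_r$.

\medskip

Under this condition, $p^-$ has no zeros in $D_r$. Since $p^+(\rho) = p^-(-\rho)$, every polynomial pair is regular. So is every real pair for which $p^-$ is a Hermite-Biehler function, whatever its growth.

Let $\mathcal H$ be the class of functions $h(\rho)$ which, for some $r$, are analytic on $D_r$ and satisfy
$$
\sup_{\tau \ge 0} \int_{|s+i\tau| \ge r} |h(s+i\tau)|^2\,ds < \iy.
$$
For a regular $p$, denote by $\mathcal B(p)$ the space of all pairs $\hat p$ of entire functions of $\la$ such that $\hat p^{\pm}/p^- \in \mathcal H$. These are the lower-order terms: for polynomial $p$, the condition means that $\hat p^-$ is a polynomial of smaller degree than $p^-$. Finally, let $\mathcal W(p)$ be the space of the functions
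\begin{equation} \label{defWp}
F(\la) = \int_0^\pi A(x)\Bigl( p_1(\la)\cos\rho x + p_2(\la)\frac{\sin\rho x}{\rho} \Bigr)^2 dx + \langle p,\hat p\rangle, \quad A \in L_2(0,\pi), \ \hat p \in \mathcal B(p).
\end{equation}
This space does not depend on $q$, $f_1$, $f_2$.

\begin{thm} \label{thm:reg}
Let $p$ satisfy \textsc{(Regular)}, and let $\La$ be a subspectrum of $L(q,p)$. The following assertions are equivalent.

(i) Among the problems $L(\tilde q,\tilde p)$ with $\tilde q \in L_2(0,\pi)$ and $\tilde p - p \in \mathcal B(p)$, only $L(q,p)$ has the subspectrum $\La$.

(ii) No nonzero function of $\mathcal W(p)$ vanishes on $\La$.
\end{thm}

\begin{cor} \label{cor:dir}
Let the left boundary condition be fixed as $y(0) = 0$, and let $\La$ be a subspectrum.

(i) $\La$ determines $q$ uniquely if and only if the functions $\partial_\la^\nu (\la^{-1}\sin^2\sqrt\la\, x)_{|\la = \la_n}$, $\la_n \in \La$, $0 \le \nu < m_n$, are complete in $L_2(0,\pi)$.

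(ii) $\La$ and $\om$ determine $q$ uniquely if and only if $\mathcal E(\La_0)$ is complete in $L_2(0,2\pi)$, where $\La_0$ is $\La$ with one more term $\la_0 = 0$.
\end{cor}

Part (i) extends the $L_2$ case of Horv\'ath's theorem \cite{Hor05} to complex potentials and to complex multiple eigenvalues. Part (ii), compared with Theorems~2.1 and~2.2 of \cite{Bond20}, shows that the conditions \textsc{(Complete)} and \textsc{(Complete2)} of that paper are equivalent under its condition \textsc{(Separation)}.

Our last theorem needs neither regularity nor growth restrictions.

\begin{thm} \label{thm:known}
Let $p$ be any pair of entire functions without common zeros, and let $\La$ be a common subspectrum of $L(q,p)$ and $L(\tilde q,p)$. Suppose that no nonzero entire function $F(\la)$ with
\begin{equation} \label{major}
|F(\rho^2)| \le C|\rho|^{-2}|p|^2 e^{2\pi|\tau|}, \quad |\rho| \ge 1,
\end{equation}
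vanishes on $\La$. Then $q = \tilde q$. In particular, this is so if $p_j(\rho^2) \in \mathcal C_a$, $j=1,2$, and $R(\La) > 2(\pi + a)$.
\end{thm}

We do not claim that the condition of Theorem~\ref{thm:known} is necessary for an individual problem.

\section{Proofs}

The symbol $C$ stands for various positive constants, and $\asymp$ denotes a two-sided estimate. We write $P[h](\rho) = \frac1\pi\int_{\mathbb R} |\tau| h(t)|\rho - t|^{-2}\,dt$ for the Poisson integral, with $P[h] = h$ on $\mathbb R$. A function is of {\it bounded type} in a half-plane if it is a ratio of bounded analytic functions there. We use the following classical facts (see \cite[Chapter~1]{dB68} and \cite[Lectures~14--16]{Lev96} for the first three, and \cite{BM62} for the last one).

\smallskip

(F1) If $h \not\equiv 0$ is analytic and of bounded type for $\tau > c$, then its {\it mean type} $\mt h := \limsup_{\tau\to+\iy}\tau^{-1}\log|h(i\tau)|$ is finite. The mean type of a product is the sum of the mean types. If $h$ is entire and $c = 0$, then
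\begin{equation} \label{nev}
\log|h(\rho)| = \tau\mt h + P[\log|h|](\rho) + \sum_k \log\Bigl|\frac{\rho - z_k}{\rho - \bar z_k}\Bigr|, \quad \tau > 0.
\end{equation}
Here the integral converges absolutely, $z_k$ are the zeros of $h$ in the open upper half-plane, and $\sum \im z_k/(1+|z_k|^2) < \iy$.

(F2) An entire function belongs to $\mathcal C := \bigcup_a \mathcal C_a$ if and only if it is of bounded type in the upper and in the lower half-plane. The exponential type of a nonzero even $F \in \mathcal C$ equals $\mt F$. In particular, $\mt F \ge 0$.

(F3) For such $F$, we have $\log|F(\rho)| = |\tau|\mt F + o(|\rho|)$ as $|\rho| \to \iy$ outside a set of values of $|\rho|$ of finite logarithmic measure.

(F4) Let $w = |F|$ with $F \in \mathcal C$, or $w = e^{\theta}$ with a Lipschitz function $\theta \ge 0$ such that $\int \theta(s)(1+s^2)^{-1}ds < \iy$. Then there is an entire function $G \not\equiv 0$ of arbitrarily small exponential type such that $(1+w)G$ is bounded on $\mathbb R$.

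\smallskip

The multiplier in (F4) can be made even by passing to $G(\rho)G(-\rho)$. Hence (F4) and the Paley-Wiener theorem give
\begin{equation} \label{Rinf}
R(\La) = \inf\{ a \colon \text{some nonzero even } F \in \mathcal C_a \text{ vanishes on } \La \}.
\end{equation}

We compare two problems by means of the entire function
\begin{equation} \label{defW}
W := \langle \eta,\tilde\eta\rangle = \langle p,\tilde p\rangle + \int_0^\pi (\tilde q - q)\vv\tilde\vv\,dx.
\end{equation}

\begin{lem} \label{lem:W}
A subspectrum $\La$ of $L(q,p)$ is a subspectrum of $L(\tilde q,\tilde p)$ if and only if $W$ vanishes on $\La$.
\end{lem}

\begin{proof}
We have $W\cdot[f_1,-f_2] = \tilde\Delta\eta - \Delta\tilde\eta$, and the vectors $[f_1,-f_2]$ and $\eta$ are nonzero for all $\la$.
\end{proof}

Equation \eqref{eqv} is equivalent to the system
\begin{equation} \label{sys}
(\Phi^\pm)' = \pm i\rho\Phi^\pm + \frac{q}{2i\rho}(\Phi^+ - \Phi^-).
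\end{equation}
Therefore Gronwall's inequality yields
\begin{equation} \label{estT}
|T(x)T(t)^{-1} - T_0(x-t)| \le C|\rho|^{-1}e^{|\tau||x-t|}, \quad |\rho| \ge 1,
\end{equation}
where $(T_0(x)a)^\pm = e^{\pm i\rho x}a^\pm$. Let $Y(x)$ and $Z(x)$ be the solutions of \eqref{sys} with
$$
Y^-(0) = 1, \quad Y^+(0) = 0, \qquad Z^-(\pi) = 0, \quad Z^+(\pi) = e^{i\pi\rho}.
$$
By \eqref{estT}, for $\rho \in D_1$ we have
\begin{equation} \label{YZ}
e^{i\rho x}(Y^-,Y^+) = (1,0) + O(\rho^{-1}), \qquad e^{-i\rho x}(Z^-,Z^+) = (0,1) + O(\rho^{-1}),
\end{equation}
uniformly in $x$ and in $q$ from a bounded set. In $D_r$ with large $r$, define
$$
\al := e^{i\pi\rho}Y^-(\pi) = 1 + O(\rho^{-1}), \qquad U := -2i\rho\,\frac{Y^+(\pi)}{Y^-(\pi)} = O(1).
$$
These two functions depend only on $q$. We also put $B := e^{i\pi\rho}\eta^-$. This function is entire in $\rho$, and $B \not\equiv 0$ because $\eta^+(\rho) = \eta^-(-\rho)$.

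\begin{lem} \label{lem:id}
In $D_r$ with sufficiently large $r$, the following relations hold:
\begin{gather} \label{size}
B = p^- + O(|p|/|\rho|), \qquad |\Phi(x)| \asymp |B|e^{\tau x} + |p^+|e^{-\tau x}, \\ \label{id}
-\frac{4\rho^2 e^{2\pi i\rho}\,W}{B\tilde B} = \tilde U - U + 2i\rho e^{2\pi i\rho}\Bigl( \frac{p^+}{\al B} - \frac{\tilde p^+}{\tilde\al\tilde B} \Bigr).
\end{gather}
If $p \in \mathcal P$, then $B \in \mathcal C$ and $\mt B = 0$.
\end{lem}

\begin{proof}
The first relation follows from \eqref{estT}. Computing the Wronskians at the endpoints, we get $2i\rho\langle Z,Y\rangle = \al$, $2i\rho\langle Z,\Phi\rangle = B$ and $2i\rho\langle\Phi,Y\rangle = p^+$. Hence $\al\Phi = BY + p^+Z$, and \eqref{YZ} gives the second relation. At $x = \pi$, we obtain
\begin{equation} \label{refl}
\frac{\eta^+}{\eta^-} = -\frac{U}{2i\rho} + e^{2\pi i\rho}\frac{p^+}{\al B}.
\end{equation}
Substitution into $2i\rho W = \eta^+\tilde\eta^- - \eta^-\tilde\eta^+$ proves \eqref{id}.

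Let $p \in \mathcal P$. Then $B \in \mathcal C$ and $\mt B \le 0$. For each $x \in (0,\pi]$, one of the components of $\Phi(x)$ is a nonzero even function of $\mathcal C$, so its mean type is nonnegative. By \eqref{size}, $\max\{\mt B + x, -x\} \ge 0$. Letting $x \to 0$, we get $\mt B = 0$.
\end{proof}

For $A \in L_2(0,\pi)$, put $\mathcal FA(\rho) := \int_0^\pi A(x)e^{2i\rho(\pi - x)}\,dx$. The next lemma introduces an analog of the $A$-amplitude of \cite{Sim99}. Its part (ii) is a form of the local Borg-Marchenko theorem.

\begin{lem} \label{lem:amp}
To each $q \in L_2(0,\pi)$ there corresponds $A_q \in L_2(0,\pi)$ with the following properties.

(i) $U = \mathcal FA_q + O(e^{-2\pi\tau})$ in some half-plane $\tau \ge c$.

(ii) If $|(\tilde U - U)(i\tau)| \le e^{-2\pi\tau + o(\tau)}$ as $\tau \to +\iy$, then $\tilde q = q$.

(iii) For fixed $q$ and every $A$ with sufficiently small norm, there exists $\tilde q$ such that $A_{\tilde q} = A_q + A$ and $\|\tilde q - q\| \le C\|A\|$.
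\end{lem}

\begin{proof}
Consider potentials from a fixed ball of $L_2(0,\pi)$, and choose $r$ for this ball. The function $U(x) := -2i\rho Y^+(x)/Y^-(x)$ is uniformly bounded for $\rho \in D_r$. By \eqref{sys},
$$
U'(x) = 2i\rho U(x) + q(x)\Bigl(1 + \frac{U(x)}{2i\rho}\Bigr)^2, \quad U(0) = 0, \quad U(\pi) = U.
$$
Put $\hat q := \tilde q - q$, $\|\hat q\|_c := \|\hat q(x)e^{-2c(\pi - x)}\|$ and $v(x) := (\tilde U(x) - U(x))e^{2i\rho(\pi - x)}$. Then $v(0) = 0$ and
$$
|v' - \hat q e^{2i\rho(\pi - x)}| \le C|\rho|^{-1}\bigl( |\hat q|e^{-2\tau(\pi - x)} + |q||v| \bigr).
$$
For $\tau \ge c \ge r$, Gronwall's inequality gives $|v| \le C\|\hat q\|_c$, and so
\begin{equation} \label{lin}
|\tilde U - U - \mathcal F\hat q| \le C|\rho|^{-1}\|\hat q\|_c, \quad \tau \ge c,
\end{equation}
where $C$ does not depend on $c$.

Comparing $q$ with the zero potential, we see that $U$ belongs to the Hardy space $H^2$ in the half-plane $\tau > c$. By the Paley-Wiener theorem, $U = \int_{-\iy}^\pi A(x)e^{2i\rho(\pi - x)}dx$, where $A(x)e^{2cx} \in L_2(-\iy,\pi)$ and $A$ does not depend on $c$. Let $A_q$ be the restriction of $A$ to $(0,\pi)$. Then (i) holds for $\tau \ge c + 1$. Plancherel's theorem on the line $\tau = c$ and \eqref{lin} imply that, for large $c$,
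\begin{equation} \label{contr}
\|A_{\tilde q} - A_q - \hat q\|_c \le Cc^{-1/2}\|\hat q\|_c \le \tfrac12\|\hat q\|_c.
\end{equation}
Hence, for small $\|A\|$, the map $\hat q \mapsto A - (A_{q+\hat q} - A_q - \hat q)$ is a contraction of the ball $\|\hat q\|_c \le 2\|A\|_c$ into itself. This proves (iii).

Under the assumption of (ii), the function $\int_0^\pi (A_{\tilde q} - A_q)e^{-2i\rho x}dx$ is bounded for $\tau \le 0$ and is at most $e^{o(\tau)}$ on the positive imaginary axis. By \eqref{nev}, it is bounded in the whole plane. Since it tends to zero along $\mathbb R$, it vanishes. Thus $A_{\tilde q} = A_q$, and \eqref{contr} gives $\hat q = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
The function $W$ belongs to $\mathcal C_{2\pi}$ and vanishes on $\La$. By \eqref{Rinf}, $W \equiv 0$. Then \eqref{id} shows that $|(\tilde U - U)B\tilde B| \le e^{-2\pi\tau + o(\tau)}$ for $\rho = i\tau$. Since $\mt B = \mt\tilde B = 0$, it follows from (F1) that either $\tilde U \equiv U$ or $\mt(\tilde U - U) \le -2\pi$. Lemma~\ref{lem:amp}(ii) yields $\tilde q = q$. Now \eqref{defW} gives $\langle p,\tilde p\rangle \equiv 0$, so $\tilde p = vp$ for an entire function $v(\la)$ without zeros. Its order is at most $1/2$, hence it is constant.
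\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
We construct successively $W$, $\tilde\eta$, $\tilde q$ and $\tilde p$, using Lemmas~\ref{lem:region} and~\ref{lem:crit} from Appendix. Fix a constant vector $a$ such that $p_0 := \langle p,a\rangle \not\equiv 0$, and put $\Psi := T(\pi)a$. Then $p_0 \in \mathcal C_0$, $\langle\eta,\Psi\rangle = p_0$, and $|e^{i\pi\rho}\Psi^-| \le C|\rho|$ in $D_1$.

\smallskip

\textsf{Step 1. A lower bound for $B$.} Let $z_k = s_k + i\tau_k$ be the zeros of $B$ with $\tau_k > 0$, counted with multiplicities. Let $\mu$ be the sum of the measure $\pi^{-1}\bigl(\bigl|\log|B|\bigr| + \bigl|\log|p_0|\bigr|\bigr)ds$ on $\mathbb R$ and of the masses $\tau_k$ at the points $z_k$. By (F1), Lemma~\ref{lem:region} applies to $\mu$. It gives a $1$-Lipschitz function $\theta \ge 1$ such that
$$
V(\rho) := \int\frac{d\mu(z)}{|\rho - \bar z|^2}
$$
is bounded by a constant $V_0$ and tends to zero at infinity in the region $\tau \ge \theta(s)$.

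Let $b$ be the Blaschke product with those zeros $z_k$ for which $\tau_k \ge \theta(s_k)$. For such a zero and real $s$, we have $\theta(s) \le \tau_k + |s - s_k| \le 2|s - z_k|$, whence $|s + i\theta(s) - \bar z_k| \le 3|s - z_k|$. Consequently,
\begin{equation} \label{bder}
|b'(s)| = \sum_{\tau_k \ge \theta(s_k)}\frac{2\tau_k}{|s - z_k|^2} \le 18\,V(s + i\theta(s)) \to 0, \quad |s| \to \iy.
\end{equation}

Put $\Omega := \{\rho \colon \tau \ge 2\theta(s)\}$. If $\rho \in \Omega$ and $\tau_k < \theta(s_k)$, then $\tau - \tau_k \ge \tau/2 - |s - s_k|$. Hence $|\rho - z_k| \ge \tau/4$ and $|\rho - \bar z_k| \le |\rho - z_k| + 2\tau \le 9|\rho - z_k|$. Therefore
$$
\log\Bigl|\frac{\rho - \bar z_k}{\rho - z_k}\Bigr| \le \frac{2\tau\tau_k}{|\rho - z_k|^2} \le \frac{162\,\tau\tau_k}{|\rho - \bar z_k|^2}.
$$
Since $\mt B = \mt p_0 = 0$, formula \eqref{nev} gives
\begin{equation} \label{Blow}
|B| \ge |b|e^{-162\tau V}, \qquad |p_0| \le e^{\tau V}, \qquad \rho \in \Omega.
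\end{equation}

\textsf{Step 2. The Wronskian.} Put $K := 3(2\pi + 325V_0)/c_0$, where $c_0$ is the constant from \eqref{Plow}. In view of \eqref{bder}, Lemma~\ref{lem:crit} provides a product $Q$ of the form \eqref{defQ} and an even function $G \in \mathcal C$ of type exactly $2\pi$, which vanishes on $\La$ and satisfies
\begin{equation} \label{Gup}
|G| \le |Q||b|^2\exp(2\pi\tau - KP[\theta]), \quad \tau \ge 0.
\end{equation}
The Wronskian will be a small multiple of $p_0G$. Define the even function
$$
g(\rho) := (1 - i\rho)^7Q(\rho) + (1 + i\rho)^7Q(-\rho) + \ga \in \mathcal C_0,
$$
choosing $\ga \in [0,1]$ so that $g$ and $p_0G$ have no common zeros. For $\tau \ge 0$, the modulus of the ratio of the second term to the first one is at most $|1 + i\rho|/|1 - i\rho| \le 1 - 2\tau|1 - i\rho|^{-2}$. Hence
\begin{equation} \label{glow}
|g| \ge |\rho|^5|Q|, \quad \tau \ge 1.
\end{equation}
By \eqref{Blow}--\eqref{glow}, the functions
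$$
m := \frac{G\Psi^-}{\eta^-}, \qquad h := \frac{\rho^2e^{2\pi i\rho}p_0G}{gB^2}
$$
are analytic on $\Omega$ and satisfy there the estimates
\begin{equation} \label{mh}
|m/g| \le C|\rho|^{-4}e^{2\pi\tau + 325\tau V - KP[\theta]}, \qquad |h| \le |\rho|^{-3}e^{325\tau V - KP[\theta]}.
\end{equation}
In the layer $2\theta(s) \le \tau \le 2\theta(s) + 1$, we have $P[\theta] \ge c_0\tau/3$. So the choice of $K$ yields
\begin{equation} \label{layer}
|m/g| \le C|\rho|^{-4}, \qquad |h| \le |\rho|^{-3}e^{-2\pi\tau} \quad \text{in this layer}.
\end{equation}
Furthermore, $\log|\rho^3h| \le o(|\rho|)$ in $\Omega$, because $V \to 0$. As $\Omega$ lies in a half-plane, the Phragm\'en-Lindel\"of theorem shows that $|h| \le |\rho|^{-3}$ throughout $\Omega$.

\smallskip

\textsf{Step 3. The vector $\tilde\eta$.} Put $\chi(\rho) := \min\{1,\max\{0,\tau - 2\theta(s)\}\}$, extend $\chi m$ by zero outside $\Omega$, and set $M(\rho) := (\chi m)(\rho) + (\chi m)(-\rho)$. The function $M$ is even and locally Lipschitz. The function $\bar\partial M/g$ is odd, is supported in the layer and its reflection, and is $O(|\rho|^{-4})$ by \eqref{layer}. Therefore the area integral
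$$
u(\rho) := \frac1\pi\iint_{\mathbb C}\frac{\bar\partial M(z)}{g(z)(\rho - z)}\,d\re z\,d\im z
$$
is even, bounded and continuous, and $\bar\partial u = \bar\partial M/g$. By Weyl's lemma, $v := M - gu$ is an even entire function. It has finite exponential type by \eqref{mh}, and $|v| \le C|g|$ on $\mathbb R$. Thus $v \in \mathcal C$. For small $\eps > 0$, put
$$
\tilde\eta := g\eta + \eps(G\Psi - v\eta), \qquad W := \langle\eta,\tilde\eta\rangle = \eps p_0G, \qquad \tilde B := e^{i\pi\rho}\tilde\eta^-.
$$
The vector $\tilde\eta$ can vanish only at zeros of $p_0G$. At each of them $g\eta \ne 0$, so this happens for at most one $\eps$. Omitting countably many values of $\eps$, we may assume that $\tilde\eta$ vanishes nowhere.

\smallskip

\textsf{Step 4. The potential.} Let $\Gamma$ be the curve $\tau = 2\theta(s) + 1$, oriented from left to right. Above $\Gamma$, the function $u$ is analytic and $m - v = gu$. Hence, on and above $\Gamma$,
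$$
\tilde B = gB(1 + \eps u), \qquad \de := -\frac{4\rho^2e^{2\pi i\rho}W}{B\tilde B} = -\frac{4\eps h}{1 + \eps u}.
$$
For small $\eps$, the function $\de$ is analytic and $O(|\rho|^{-3})$ above $\Gamma$, and $|\de| \le C\eps|\rho|^{-3}e^{-2\pi\tau}$ on $\Gamma$. We substitute the identity
$$
\frac{1}{z - \rho} = 2i\int_0^\pi e^{2i(\rho - z)(\pi - x)}dx + \frac{e^{2\pi i(\rho - z)}}{z - \rho}
$$
into Cauchy's formula $\de(\rho) = \frac{1}{2\pi i}\int_\Gamma\frac{\de(z)\,dz}{z - \rho}$ and obtain, as $\tau \to +\iy$,
$$
\de(i\tau) = \mathcal FA(i\tau) + O(e^{-2\pi\tau}), \qquad A(x) := \frac1\pi\int_\Gamma\de(z)e^{-2iz(\pi - x)}dz, \quad \|A\| \le C\eps.
$$
By Lemma~\ref{lem:amp}, there exists $\tilde q$ such that $\|\tilde q - q\| \le C\eps$ and
\begin{equation} \label{match}
(\tilde U - U - \de)(i\tau) = O(e^{-2\pi\tau}), \quad \tau \to +\iy.
\end{equation}

\textsf{Step 5. The boundary condition.} Put $\tilde p := \tilde T(\pi)^{-1}\tilde\eta$. Its components are even functions of $\mathcal C$ without common zeros, and $\tilde\eta$, $\tilde B$, $W$ are indeed the objects associated with $L(\tilde q,\tilde p)$. For $\rho = i\tau$ with large $\tau$, relations \eqref{id} and \eqref{match} give $|\tilde p^+| \le C|g|(|p^+| + |B|)$. Using \eqref{size} at $x = 0$ for both problems, we conclude that $|\tilde p| \le C|g||p| \le e^{o(\tau)}$. By (F2), $\tilde p \in \mathcal P$.

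Since $W$ vanishes on $\La$, this sequence is a subspectrum of $L(\tilde q,\tilde p)$. If $\tilde q = q$ on $(x_0,\pi)$, then $W = \langle\Phi(x_0),\tilde\Phi(x_0)\rangle$ has type at most $2x_0$. This is impossible for $x_0 < \pi$, because $W = \eps p_0G$ has type $2\pi$.
\end{proof}

We turn to Theorem~\ref{thm:reg}. A function of $\mathcal H$ belongs to $H^2$ in some half-plane $\tau > c$, so it tends to zero uniformly as $\tau \to +\iy$. Since a bounded analytic function in a half-plane is the Poisson integral of its boundary values, we also have the implication
\begin{equation} \label{PL}
e^{2\pi i\rho}h \in \mathcal H \ \text{ and } \ h \text{ is bounded in a half-plane } \tau \ge c \quad \Longrightarrow \quad h \in \mathcal H.
\end{equation}
In the next three lemmas, $p$ satisfies \textsc{(Regular)}. By \eqref{size} and \eqref{refl}, $B/p^- = 1 + O(\rho^{-1})$ in $D_r$, and the pair $\eta$ is regular as well.

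\begin{lem} \label{lem:bez}
An entire function $F(\la)$ has the form $\langle p,\hat p\rangle$ with $\hat p \in \mathcal B(p)$ if and only if $\rho F/(p^-)^2 \in \mathcal H$.
\end{lem}

\begin{proof}
Necessity follows from the identity
\begin{equation} \label{bezid}
\frac{2i\rho\langle p,\hat p\rangle}{(p^-)^2} = \frac{p^+}{p^-}\cdot\frac{\hat p^-}{p^-} - \frac{\hat p^+}{p^-}.
\end{equation}
Conversely, since $p_1$ and $p_2$ have no common zeros, there is an entire vector $\xi(\la)$ with $\langle p,\xi\rangle = F$. Put $m := \xi^-/p^-$. For real $s$ with $|s| \ge r$, we have $|p^+| \asymp |p^-|$. Hence the odd function
$$
J(s) := m(s) - m(-s) = \frac{2isF}{p^+p^-}
$$
is square integrable over $|s| > r$ for large $r$. The integral $k(\rho) := \frac{1}{2\pi i}\int_{|t|>r}\frac{J(t)\,dt}{t - \rho}$ is even, belongs to $H^2$ in the upper half-plane, and has the jump $J$. So the boundary values of $m - k$ from above are even in $s$ for $|s| > r$. Therefore $m - k$ extends to an even analytic function in $|\rho| > r$. Its Laurent expansion gives $m - k = v(\la) + O(\rho^{-2})$ with an entire $v$. The vector $\hat p := \xi - vp$ satisfies $\langle p,\hat p\rangle = F$ and $\hat p^-/p^- = m - v \in \mathcal H$. By \eqref{bezid}, $\hat p^+/p^- \in \mathcal H$ as well.
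\end{proof}

Call an analytic function $\de$ {\it admissible with amplitude} $A \in L_2(0,\pi)$ if $\de = \mathcal FA + O(|\rho|e^{-2\pi\tau})$ in some half-plane $\tau \ge c$. If $k$ is analytic and bounded for $\tau > c$, then $k\de$ is admissible too, and its amplitude has norm at most $C(c)\|A\|\sup|k|$. This follows by applying the Paley-Wiener theorem to $k\mathcal FA \in H^2$, as in the proof of Lemma~\ref{lem:amp}.

\begin{lem} \label{lem:descr}
Put $\mathcal NF := -4\rho^2e^{2\pi i\rho}F/(p^-)^2$. An entire function $F(\la)$ belongs to $\mathcal W(p)$ if and only if $\rho^{-1}\mathcal NF \in \mathcal H$ and $\mathcal NF$ is admissible.
\end{lem}

\begin{proof}
Denote the integral in \eqref{defWp} by $F_A$. In $D_r$, we have
$$
\mathcal NF_A = e^{2\pi i\rho}\int_0^\pi A(x)\Bigl(e^{-i\rho x} - \frac{p^+}{p^-}e^{i\rho x}\Bigr)^2dx = \mathcal FA + O(e^{-2\pi\tau}).
$$
Thus $F_A$ has both properties. By Lemma~\ref{lem:bez}, so does $\langle p,\hat p\rangle$ for $\hat p \in \mathcal B(p)$, with zero amplitude. Conversely, let $F$ have both properties, with amplitude $A$. Then \eqref{PL} applies to $h = \rho(F - F_A)/(p^-)^2$, and Lemma~\ref{lem:bez} gives $F - F_A = \langle p,\hat p\rangle$ with $\hat p \in \mathcal B(p)$.
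\end{proof}

\begin{lem} \label{lem:range}
Fix $q$, and consider the problems $L(\tilde q,\tilde p)$ with $\tilde p - p \in \mathcal B(p)$.

(i) For each of them $W \in \mathcal W(p)$. If $W \equiv 0$, then $\tilde q = q$ and $\tilde p = p$.

(ii) For every nonzero $F \in \mathcal W(p)$, one of these problems has $W = \eps F$ with some $\eps > 0$.
\end{lem}

\begin{proof}
(i) Put $\hat p := \tilde p - p$. Since $W = \langle\eta,(\tilde T(\pi) - T(\pi))p + \tilde T(\pi)\hat p\rangle$, estimate \eqref{estT} gives
\begin{equation} \label{estW}
|\rho W| \le Ce^{2\pi|\tau|}|p|\bigl(|p|/|\rho| + |\hat p|\bigr), \quad |\rho| \ge 1.
\end{equation}
Hence $\rho^{-1}\mathcal NW \in \mathcal H$. In a half-plane $\tau \ge c$ with large $c$, the ratios $B/p^-$ and $\tilde B/p^-$ are close to $1$, while $p^+/B$ and $\tilde p^+/\tilde B$ are bounded. By Lemma~\ref{lem:amp}(i), the right-hand side of \eqref{id} is admissible. Multiplying it by $B\tilde B/(p^-)^2$, we see that $\mathcal NW$ is admissible. So $W \in \mathcal W(p)$.

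If $W \equiv 0$, then \eqref{id} and Lemma~\ref{lem:amp}(ii) imply $\tilde q = q$. Then $\langle p,\hat p\rangle \equiv 0$, so $\hat p = vp$ with an even entire function $v \in \mathcal H$. By the mean value inequality $v$ is bounded, and therefore $v \equiv 0$.

(ii) By Lemma~\ref{lem:descr}, $\rho F/(\eta^-)^2 \in \mathcal H$. Lemma~\ref{lem:bez} applied to $\eta$ gives $\hat\eta \in \mathcal B(\eta)$ with $\langle\eta,\hat\eta\rangle = F$. Put
$$
\tilde\eta := \eta + \eps\hat\eta, \qquad \tilde B := e^{i\pi\rho}\tilde\eta^- = B(1 + \eps\hat\eta^-/\eta^-).
$$
As in Step~3 above, $\tilde\eta$ vanishes nowhere, except for countably many values of $\eps$. For small $\eps$, the function $\de := \eps\,\mathcal NF\cdot(p^-)^2/(B\tilde B)$ is admissible with an amplitude $A$ of norm $O(\eps)$. Choose $\tilde q$ with $A_{\tilde q} = A_q + A$ and put $\tilde p := \tilde T(\pi)^{-1}\tilde\eta$. Then $W = \eps F$.

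The left-hand side of \eqref{id} equals $\de = \tilde U - U + O(|\rho|e^{-2\pi\tau})$. Consequently, $\tilde p^+/\tilde B$ is bounded in a half-plane. By \eqref{size}, so are the functions $h_\pm := (\tilde p - p)^\pm/p^-$. The representation
$$
\tilde p - p = \tilde T(\pi)^{-1}\bigl((T(\pi) - \tilde T(\pi))p + \eps\hat\eta\bigr)
$$
and \eqref{estT} show that $e^{2\pi i\rho}h_\pm \in \mathcal H$. By \eqref{PL}, $\tilde p - p \in \mathcal B(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
By Lemma~\ref{lem:W}, the problem $L(\tilde q,\tilde p)$ has the subspectrum $\La$ exactly when $W$ vanishes on $\La$. Hence Lemma~\ref{lem:range}(i) gives the implication (ii)$\Rightarrow$(i), and Lemma~\ref{lem:range}(ii) gives the converse.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dir}]
For $p = [0,1]$, we have $p^\pm = 1$ and $\mathcal B(p) = \{0\}$. The space $\mathcal W(p)$ consists of the functions
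$$
F(\la) = \frac1\la\int_0^\pi A(x)\sin^2\rho x\,dx = \frac{1}{2\la}\int_0^\pi A(x)(1 - \cos2\rho x)\,dx.
$$
So (i) is a case of Theorem~\ref{thm:reg}. Next, \eqref{defW} shows that $\la W \to \tilde\om - \om$ as $\la \to +\iy$. By Lemmas~\ref{lem:W} and~\ref{lem:range}, uniqueness in (ii) fails exactly when some nonzero $F \in \mathcal W(p)$ with $\la F \to 0$ vanishes on $\La$. The condition $\la F \to 0$ means that $\int_0^\pi A\,dx = 0$. The corresponding functions $\la F$ are precisely the cosine transforms of elements of $L_2(0,2\pi)$ that vanish at $\la = 0$. It remains to note that $F$ vanishes on $\La$ if and only if $\la F$ vanishes on $\La_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Estimate \eqref{estW} does not use regularity. With $\hat p = 0$, it shows that $W$ satisfies \eqref{major}, so $W \equiv 0$. Thus $T(\pi)^{-1}\tilde T(\pi)p = vp$, where $v(\la)$ is entire and has no zeros. Being an eigenvalue of this matrix, $v$ has order at most $1/2$ and tends to $1$ as $\la \to +\iy$, by \eqref{estT}. Hence $v \equiv 1$.

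Put $N := T(\pi)^{-1}\tilde T(\pi) - I$, and take an entire vector $\xi$ with $\langle p,\xi\rangle = 1$. Since $Np = 0$ and $\det(I + N) = 1$, we have $\langle p,N\xi\rangle = 0$. So $N\xi = gp$ with an entire $g(\la)$. Therefore, for every vector $a$,
\begin{equation} \label{rank}
Na = g\langle p,a\rangle p, \qquad |T(x)NT(t)^{-1}| \asymp |g/\rho|\,|\Phi(x)|\,|\Phi(t)|.
\end{equation}

Suppose that $g \not\equiv 0$. For $x = \pi$ and $t = 0$, the matrix in \eqref{rank} is $\tilde T(\pi) - T(\pi)$. Hence \eqref{estT} and \eqref{size} give
$$
|g|\bigl(|B| + |p^+|\bigr)\bigl(|B| + |p^+|e^{-2\pi\tau}\bigr) \le C, \quad \rho \in D_r.
$$
Thus the entire functions $gB^2$, $gBp^+$ and $e^{2\pi i\rho}g(p^+)^2$ are bounded in the upper half-plane. Write $\mt(gB^2) = -2x_1$, where $x_1 \ge 0$, and put $x_0 := \min\{x_1,\pi\}$. The identity $gB^2\cdot g(p^+)^2 = (gBp^+)^2$ and (F1) imply $\mt(g(p^+)^2) \le 2x_0$. By \eqref{nev},
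$$
|gB^2| \le Ce^{-2x_0\tau}, \qquad |g(p^+)^2| \le Ce^{2x_0\tau}, \qquad \tau \ge 0.
$$
Now \eqref{size} and \eqref{rank} show that the matrix $N_0 := T(x_0)NT(x_0)^{-1}$, which is entire in $\la$, satisfies $|N_0| = O(|\rho|^{-1})$. So its lower left entry is bounded, and the other entries tend to zero. By Liouville's theorem, $N_0a = [0,\kappa a_1]$ with a constant $\kappa$. Consequently,
$$
\int_0^\pi(\tilde q - q)Y_1\tilde Y_1\,dx = \langle Y(\pi),\tilde Y(\pi)\rangle = \langle Y(x_0),N_0Y(x_0)\rangle = \kappa Y_1(x_0)^2.
$$
As $\rho \to +\iy$, we have $Y_1(x) = -(2i\rho)^{-1}(e^{-i\rho x} + o(1))$, and likewise for $\tilde Y_1$. By the Riemann-Lebesgue lemma, the integral is $o(\rho^{-2})$. Hence $\kappa = 0$ and $N \equiv 0$, contrary to our supposition.

We conclude that $g \equiv 0$. Then $\tilde T(\pi) = T(\pi)$ and $\tilde U = U$, and Lemma~\ref{lem:amp}(ii) gives $\tilde q = q$. The last assertion of the theorem follows from \eqref{Rinf}.
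\end{proof}

\section{Hochstadt-Lieberman-type problem and examples}

We begin with a remark. If $\La$ is the whole zero sequence of an even function $F \in \mathcal C$, $F \not\equiv 0$, then
\begin{equation} \label{Rzero}
R(\La) = \mt F.
\end{equation}
Indeed, if a nonzero even $G \in \mathcal C$ vanishes on $\La$, then $G/F \in \mathcal C$ by (F2), so $\mt G \ge \mt F$. It remains to use \eqref{Rinf}.

For $l > \pi$, $q \in L_2(0,l)$ and $p \in \mathcal P$, consider the problem
\begin{equation} \label{HL}
-y'' + q(x)y = \la y, \quad x \in (0,l), \qquad p_1(\la)y'(0) - p_2(\la)y(0) = 0, \quad y(l) = 0.
\end{equation}

\begin{thm}
Let $q$ be known on $(\pi,l)$, and let $\La$ be the spectrum of \eqref{HL}. If $l > 2\pi$, then $\La$ uniquely determines $q$ on $(0,\pi)$ and, up to a constant factor, $p \in \mathcal P$. If $l \le 2\pi$, then $\La$ is contained in the spectrum of another problem \eqref{HL}, whose potential is the same on $(\pi,l)$ and different on $(0,\pi)$.
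\end{thm}

\begin{proof}
We use the reduction from \cite{Bond20}. Let $\psi$ be the solution with $\psi(l) = 0$, $\psi'(l) = -1$. Then \eqref{HL} is equivalent to $L(q,p)$ with $f_1 = \psi(\pi,\la)$ and $f_2 = -\psi'(\pi,\la)$, and $\Delta = \vv(l,\la) \in \mathcal C$. Lemma~\ref{lem:id} and \eqref{refl}, applied on the interval $(0,l)$, give
$$
2i\rho\Delta = -e^{-il\rho}B_l\,(1 + O(\rho^{-1})) + O(|p|e^{-l\tau}), \quad \rho \in D_r,
$$
where $B_l$ is the analog of $B$ and $\mt B_l = 0$. Hence $R(\La) = \mt\Delta = l$, and Theorems~\ref{thm:uniq} and~\ref{thm:nec} apply.
\end{proof}

The following examples concern the sharpness of our assumptions.

\begin{example}
Theorem~\ref{thm:uniq} fails for every subspectrum if $\mathcal C_0$ is replaced by $\mathcal C_a$ with $a > 0$. Let $p \in \mathcal P$ and $x_0 := \min\{a/2,\pi\}$. Change $q$ in any way on $(0,x_0)$, and put $\tilde p := \tilde T(x_0)^{-1}T(x_0)p$. Then $\tilde p_j(\rho^2) \in \mathcal C_a$ and $\tilde\eta = \eta$, so $\tilde\Delta = \Delta$.
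\end{example}

\begin{example}
Condition \eqref{logint} cannot be omitted. Let $\La$ consist of the points $4^k$, $k \ge 1$, with the multiplicities $n_k = \lceil 2^k/\sqrt k\rceil$. For every $D > 0$, the intervals $[2^k,2^k + n_k/D]$ with large $k$ satisfy \eqref{BM}, so $R(\La) = \iy$. On the other hand, $\Pi(\la) := \prod_k(1 - 4^{-k}\la)^{n_k}$ has zero type in $\rho$, because its zeros in the $\rho$-plane are symmetric and have zero density. Take $\tilde q = q$, $p = [0,1]$, $\tilde p = [\Pi,1]$ and $[f_1,-f_2] = \eta + \tilde\eta$. Then $\Delta = -\tilde\Delta = \Pi$. Both problems have the spectrum $\La$, but their left boundary conditions are different.
\end{example}

\begin{example}
The strict inequality $R(\La) > 2(\pi + a)$ in Theorem~\ref{thm:known} cannot be weakened. Take $p = \tilde p = [\rho^{-1}\sin a\rho,\cos a\rho]$, $q = 0$ and $\tilde q = 1$. For $\rho = i\tau$, we have $\tilde\vv \ge \vv = \tau^{-1}\sinh\tau(x + a)$, so $W = \int_0^\pi\vv\tilde\vv\,dx$ has type exactly $2(\pi + a)$. Choose $\ga \ne 0$ so that $[f_1,-f_2] := \eta + \ga\tilde\eta$ vanishes nowhere. Then $\Delta = -\ga W$ and $\tilde\Delta = W$. By \eqref{Rzero}, the common spectrum has the radius $2(\pi + a)$.
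\end{example}

\section*{Appendix. Entire functions of critical type}

\setcounter{section}{5}
\setcounter{equation}{0}
\setcounter{thm}{0}

Here we prove the two lemmas used for Theorem~\ref{thm:nec}. Denote by $\Theta$ the class of even $1$-Lipschitz functions $\theta \ge 1$ on $\mathbb R$ with $\int\theta(s)(1 + s^2)^{-1}ds < \iy$. Since $\theta(t) \ge \theta(s)/2$ for $|t - s| \le \theta(s)/2$, there is an absolute constant $c_0 > 0$ such that
\begin{equation} \label{Plow}
P[\theta](\rho) \ge c_0\theta(s), \quad |\tau| \le 3\theta(s).
\end{equation}
The first lemma is a variant of Beurling's minimum principle \cite{Beu65}. We give a direct proof.

\begin{lem} \label{lem:region}
Let $\mu$ be a positive measure on the closed upper half-plane with $\int(1 + |z|^2)^{-1}d\mu < \iy$, and let $V(\rho) = \int|\rho - \bar z|^{-2}d\mu(z)$. Then there exists $\theta \in \Theta$ such that $V$ is bounded and tends to zero at infinity in the region $\tau \ge \theta(s)$.
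\end{lem}

\begin{proof}
It suffices to achieve boundedness. Indeed, the hypothesis remains valid for the measure $\kappa(|z|)\,d\mu$ with some function $\kappa \ge 1$ increasing to infinity. Boundedness for this measure gives $V(\rho) \le \int_{|z| \le r}|\rho - \bar z|^{-2}d\mu + C/\kappa(r)$ for all $r$, whence $V \to 0$.

For $j \ge 1$, call a disc $S(s,r) = \{|z - s| \le r\}$ with $s \in \mathbb R$ and $1 \le r \le |s|/2$ {\it $j$-heavy} if its $\mu$-measure is at least $2^{-j/2}r^2$. For $n \ge 1$, let $\theta_{jn}(t)$ be the supremum of zero and of the functions $2^{1-j}r - |t - s|$ over the $j$-heavy discs with $2^n \le |s| < 2^{n+1}$. These discs and the support of $\theta_{jn}$ lie in the annulus $E_n = \{2^{n-1} \le |z| \le 2^{n+2}\}$. By Vitali's covering lemma, we can select disjoint discs $S(s_k,r_k)$ of this family so that every disc of the family lies in some $S(s_k,5r_k)$. Hence
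$$
\int\theta_{jn}(t)\,dt \le 100\cdot2^{-j}\sum_k r_k^2 \le 100\cdot2^{-j/2}\mu(E_n).
$$
It follows that $\sum_{j,n}\int\theta_{jn}(t)(1 + t^2)^{-1}dt < \iy$. Therefore $\theta(t) := 1 + \sup_{j,n,\pm}\theta_{jn}(\pm t)$ belongs to $\Theta$.

Let $\tau \ge \theta(s)$. If $|\rho - \bar z| \ge |\rho|/8$, then $1 + |z|^2 \le 82|\rho - \bar z|^2$, so the contribution of such $z$ to $V$ is bounded. Every other $z$ satisfies $2^{j-1}\tau \le |\rho - \bar z| < 2^j\tau$ for some $j \ge 1$ with $2^j\tau < |\rho|/4$. In this case, $z \in S(s,2^j\tau)$ and $2^j\tau \le |s|/2$. This disc is not $j$-heavy, since otherwise $\theta(s) \ge 2\tau$. Thus the remaining contribution is at most $4\sum_j2^{-j/2}$.
\end{proof}

Consider the finite or infinite products
\begin{equation} \label{defQ}
Q(\rho) = \prod_n\Bigl(1 - \frac{i\rho}{t_n}\Bigr), \qquad t_n > 0, \quad \sum_n\frac{1}{t_n} < \iy.
\end{equation}
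They have zero type, and $\int s^{-2}\log|Q(s)|\,ds = \pi\sum t_n^{-1}$, so $Q \in \mathcal C_0$. In the half-plane $\tau \ge 0$, the function $\log|Q|$ is nonnegative, Lipschitz, even in $s$, and equal to its Poisson integral.

The second lemma shows, in particular, that the infimum in \eqref{Rinf} is attained. We first construct a subharmonic function and then pass to an entire one, which is a common device in the study of zero sets (cf. \cite{Kha95}). We use H\"ormander's theorem \cite[Theorem~4.4.4]{Horm90}: for each subharmonic function $\phi \not\equiv -\iy$ in $\mathbb C$, there is an entire function $h \not\equiv 0$ such that $|h|^2e^{-2\phi}(1 + |\rho|^2)^{-3}$ is integrable over the plane.

\begin{lem} \label{lem:crit}
Let $R(\La) \le 2\pi$, $\theta \in \Theta$ and $K > 0$. Let $b$ be a Blaschke product for the upper half-plane, whose zeros have no finite limit points, and let $b'(s) \to 0$ as $s \to \pm\iy$. Then there exist a product \eqref{defQ} and an even function $G \in \mathcal C$ of type exactly $2\pi$, which vanishes on $\La$ and satisfies \eqref{Gup}.
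\end{lem}

\begin{proof}
\textsf{Step 1.} Put $\eps_k := 2^{-k}$, $k \ge 1$, and $K' := K/c_0$. By \eqref{Rinf} and (F4), there are nonzero even entire functions $G_k$ of type at most $2\pi + \eps_k$ which vanish on $\La$ and satisfy $|G_k| \le e^{-K'\theta}$ on $\mathbb R$. Multiplying by a cosine, we make the type equal to $2\pi + \eps_k$. By \eqref{nev},
$$
u_k := \log|G_k| \le (2\pi + \eps_k)|\tau| - K'P[\theta].
$$
By (F3), we can choose radii $r_k \ge 1$ and $r_k' \in [2r_k,3r_k]$, with $r_{k+1} > 3r_k$, such that $u_k$ and $u_{k+1}$ are finite and $|u_{k+1} - u_k| < 3\eps_kr_k$ on the circles $|\rho| = r_k$ and $|\rho| = r_k'$. Put
$$
v_k := u_k + \sum_{j<k}\eps_jr_j\Bigl(9\log^+\frac{|\rho|}{r_j} - 3\Bigr).
$$
Then $v_{k+1} < v_k$ for $|\rho| = r_k$. Since $9\log2 > 6$, we have $v_{k+1} > v_k$ for $|\rho| = r_k'$. With $r_0' := 0$, define
$$
u := v_k \ \text{ for } \ r_{k-1}' \le |\rho| \le r_k, \qquad u := \max\{v_k,v_{k+1}\} \ \text{ for } \ r_k \le |\rho| \le r_k'.
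$$
Let $\Pi_1(\la)$ be an entire function with the zero sequence $\La$. All the functions $v_k - \log|\Pi_1|$ are subharmonic, and near each of the circles $u$ coincides with a single $v_k$. Therefore $u - \log|\Pi_1|$ is subharmonic in the $\rho$-plane.

The product $Q_1 := \prod_j(1 - i\rho/r_j)^{\lceil12\eps_jr_j\rceil}$ has the form \eqref{defQ}. For $\tau \ge 0$, we have $\log|1 - i\rho/r| \ge \log^+(|\rho|/r)$, and also $\log|1 - i\rho/r| \ge \tau/(3r)$ if $\tau \le 3r$. In the annulus $r_{k-1}' \le |\rho| \le r_k'$, we use the second inequality with $r = r_k$ to estimate $\eps_k\tau$, and the first one for the logarithmic terms. This gives
\begin{equation} \label{uup}
u \le 2\pi\tau - K'P[\theta] + \log|Q_1|, \quad \tau \ge 0.
\end{equation}

\textsf{Step 2.} Choose $0 = y_0 < y_1 < \dots$, with $y_k \ge 2^k$ for $k \ge 1$, and a constant $C$ so that $2|b'(s)| \le C2^{-k}$ for $|s| \ge y_k$. Put
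$$
Q_2 := \prod_{k \ge 0}(1 - i\rho/y_{k+1})^{\lceil C2^{1-k}y_{k+1}\rceil}.
$$
This product has the form \eqref{defQ}. On the real axis, $\partial_\tau\log|1 - i\rho/y| = y/(s^2 + y^2) \ge 1/(2y)$ for $|s| \le y$, whereas $\partial_\tau\log|b| = -|b'(s)|$. Hence $w := \log|b^2Q_2|$ satisfies $\partial_\tau w \ge 0$ on $\mathbb R$. Its boundary values are even, so the formula $w(-\rho) = w(\rho)$ extends $w$ continuously to the lower half-plane. By the sign of the normal derivatives, the extension is subharmonic. Moreover, $w - \log|\Pi_2|$ is subharmonic, where $\Pi_2$ is an even entire function whose zeros are those of $b^2$ and their opposites.

\smallskip

\textsf{Step 3.} Apply H\"ormander's theorem to $\phi = u + w - \log|\Pi_1\Pi_2|$. By the mean value inequality,
$$
|(h\Pi_1\Pi_2)(\rho)| \le C(1 + |\rho|)^3\exp\sup_{|z - \rho| \le 1}(u + w)(z).
$$
The right-hand side is even. Replace $h$ by its even part or, if $h$ is odd, by $\rho h$. We get an even function $G := h\Pi_1\Pi_2 \not\equiv 0$ satisfying the same estimate with the power $4$ in place of $3$. Put $Q := (1 - i\rho)^4Q_1Q_2$. By \eqref{uup}, \eqref{Plow} and the inequality $w \le \log|Q_2|$ for $\tau \ge 0$, the type of $G$ is at most $2\pi$ and
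$$
|G(s)| \le C|Q(s)|e^{-K\theta(s)}, \quad s \in \mathbb R.
$$
In particular, $G \in \mathcal C$. Multiplying $G$ by a constant and by a cosine, we make $C = 1$ and the type equal to $2\pi$. The function $G$ vanishes on $\La$ and at the zeros of $b^2$, so \eqref{nev} yields \eqref{Gup}.
\end{proof}

\end{document}
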